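\documentclass{llncs}

\usepackage{proof}
\usepackage{amssymb,amsmath}

\newcommand{\SL}{\mathop{/}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\CC}{\boldsymbol{!}_\mathbf{b} \mathbf{L}^{\!\U}}
\newcommand{\NMod}{[]^{-1}}
\newcommand{\PMod}{\langle\rangle}
\newcommand{\PERM}{\mathrm{perm}}
\newcommand{\CONTRb}{\mathrm{contr}_\mathbf{b}}
\newcommand{\CUT}{\mathrm{cut}}
\newcommand{\val}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Undecidability Proof for the Lambek Calculus with
Subexponential and Bracket Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Morrill and Valent\'{\i}n extended the Lambek calculus with a subexponential
whose contraction rule is controlled by brackets. Kanovich, Kuznetsov, and
Scedrov proved this calculus undecidable by translating derivations through
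three auxiliary systems. We give a direct proof that needs neither auxiliary
calculi nor cut elimination. Each production of a Post normal system is encoded
by one formula. One direction of the reduction is an explicit derivation. For
the other, we evaluate the sequent in a language model in which its succedent
denotes the language generated by the normal system. The encoding uses one
division, no product, and no unit, so the same proof covers the one-division
fragment.
\end{abstract}

\section{Linguistic Introduction}

In a grammar based on the Lambek calculus~\cite{Lambek58}, words are assigned
formulae, and parsing a phrase means deriving a sequent. For instance,
{\sl ``Ann opens letters''} is a sentence because
$N, (N \BS S) \SL N, N \to S$ is derivable. Every formula on the left is used
once, at the place where it stands.

This discipline does not suit relative clauses. In {\sl ``the letter that Ann
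burned \dots\ {\rm[}without opening \dots{\rm]},''} a single noun phrase has to
fill two gaps. The first is in the middle of the clause. The second is inside an
{\em island,} a part of the clause that is normally closed to extraction.
Islands can be marked by brackets, as proposed by Morrill~\cite{Morrill1992} and
Moortgat~\cite{Moortgat1996}. Morrill and Valent\'{\i}n~\cite{MorVal} combine
brackets with a modality~${!}$ that lets a formula move, and lets it be
duplicated provided that the copy goes into an island. They asked whether the
resulting logic is decidable.

\section{Logical Introduction}\label{S:Calculus}

We work with the calculus $\CC$ as formulated by Kanovich, Kuznetsov, and
Scedrov~\cite{KKS}. Its {\em formulae} are generated from variables and the
constant $\U$ by the binary connectives $\BS$, $\SL$, $\cdot$ and the unary
connectives $\PMod$, $\NMod$, ${!}$. A {\em meta-formula} is a finite sequence
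whose members are formulae or bracketed meta-formulae $[\Gamma]$. We write
$\Lambda$ for the empty sequence, and $\Delta(\Gamma)$ for the result of putting
$\Gamma$ into the hole of a context $\Delta(\;)$. A {\em sequent} has the form
$\Gamma \to A$. There are two axioms, $A \to A$ and $\Lambda \to \U$, and
seventeen rules:
{\small
$$
\infer[(\BS\to)]{\Delta (\Gamma, A \BS C) \to D}{\Gamma \to A & \Delta (C) \to D}
\quad
\infer[(\to\BS)]{\Gamma \to A \BS C}{A, \Gamma \to C}
\quad
\infer[(\cdot\to)]{\Delta (A \cdot B) \to D}{\Delta (A, B) \to D}
$$
$$
\infer[(\SL\to)]{\Delta (C \SL A, \Gamma) \to D}{\Gamma \to A & \Delta (C) \to D}
\quad
\infer[(\to\SL)]{\Gamma \to C \SL A}{\Gamma, A \to C}
\quad
\infer[(\to\cdot)]{\Gamma_1, \Gamma_2 \to A \cdot B}{\Gamma_1 \to A & \Gamma_2 \to B}
$$
$$
\infer[(\PMod\to)]{\Delta(\PMod A) \to D}{\Delta([A]) \to D}
\quad
\infer[(\to\PMod)]{[\Gamma] \to \PMod A}{\Gamma \to A}
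\quad
\infer[(\U\to)]{\Delta(\U) \to D}{\Delta (\Lambda) \to D}
$$
$$
\infer[(\NMod\to)]{\Delta([\NMod A]) \to D}{\Delta(A) \to D}
\quad
\infer[(\to\NMod)]{\Gamma \to \NMod A}{[\Gamma] \to A}
\quad
\infer[({!}\to)]{\Delta({!}A) \to D}{\Delta (A) \to D}
$$
$$
\infer[(\to{!})]{{!}A_1, \dots, {!}A_n \to {!}A}{{!}A_1, \dots, {!}A_n \to A}
\quad
\infer[(\CONTRb)]{\Delta ({!}A_1, \dots, {!}A_n, \Gamma ) \to D}
{\Delta ({!}A_1, \dots, {!}A_n, [{!}A_1, \dots, {!}A_n, \Gamma] ) \to D}
$$
$$
\infer[(\PERM_1)]{\Delta (\Gamma, {!}A) \to D}{\Delta ({!}A, \Gamma) \to D}
\quad
\infer[(\PERM_2)]{\Delta ({!}A, \Gamma) \to D}{\Delta (\Gamma, {!}A) \to D}
\quad
\infer[(\CUT)]{\Delta (\Gamma) \to D}{\Gamma \to A & \Delta(A) \to D}
$$
}

Undecidability of $\CC$ is the main theorem of~\cite{KKS}. The proof there
encodes generative grammars and builds on Lincoln et al.~\cite{LMSS92} and
Kanazawa~\cite{Kanazawa}. Most of the work goes into recovering a rewriting
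sequence from a derivation. The derivation is carried to a calculus without
brackets, then to a calculus with weakening, and then to the Lambek calculus
with non-logical axioms. One needs cut elimination for the second of these
systems and cut normalisation for the third. A later article by the same
authors~\cite{KKSjournal} generalises the method, again passing through a
calculus with weakening. It also reaches one-division fragments, by means of a
further construction due to Buszkowski~\cite{Buszko}.

In the present proof no derivation is ever transformed. The only general fact
about $\CC$ that we use is its soundness for an interpretation in formal
languages, and this is checked directly. We encode Post's {\em normal
systems}~\cite{Post43}, which rewrite a word only at its two ends. Closure of a
language under such a production can be expressed by a division formula.
Consequently the generated language itself provides a model that refutes all the
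sequents we need to refute.

The ingredients have the following sources. Copying a formula $B$ by means of
${!}\NMod B$ is the idea of~\cite{KKS}, and our formula $Z$ is a variant of the
device used there to make up for the lack of weakening. Using a division to
carry letters from one end of an antecedent to the other is part of Buszkowski's
simulation of grammars~\cite{Buszko}; in the exposition
of~\cite[Sect.~3]{KKSrelevant} that simulation takes seven rule schemes and
marked copies of the alphabet. Proving an encoding faithful by exhibiting a
model is the method of Lafont~\cite{Lafont}. Our clause for ${!}$ is taken from
the trivial phase semantics with which Larchey-Wendling and Galmiche~\cite{LWG}
treat Minsky machines in commutative linear logic (see also~\cite{FLW}). The
closest non-commutative precedent is~\cite{KKSmodels}, which proves
undecidability for a range of calculi with additive conjunction and the unit
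that are sound for language models. Our contribution is the combination of these
ideas with normal systems.

Section~\ref{S:models} establishes soundness, and Section~\ref{S:undec} contains
the reduction. Section~\ref{S:future} concludes. The only external result we
need is Post's undecidability theorem for normal systems. For comparison, the
Appendix recalls how it follows from the theorem on grammars cited
in~\cite{KKS}.

\section{Language Models for $\CC$}\label{S:models}

Let $\Sigma$ be an alphabet and let $\eps$ be the empty word. A {\em language
model} assigns a language $\val{p} \subseteq \Sigma^*$ to each variable $p$.
Formulae and meta-formulae are then evaluated as follows, where juxtaposition
denotes concatenation:
\begin{align*}
&\val{\U} = \val{\Lambda} = \{\eps\}, &&
\val{A \BS C} = \{ x \in \Sigma^* \mid \val{A}\, x \subseteq \val{C} \},\\
&\val{A \cdot B} = \val{A}\,\val{B}, &&
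\val{C \SL A} = \{ x \in \Sigma^* \mid x\, \val{A} \subseteq \val{C} \},\\
&\val{\Gamma_1, \Gamma_2} = \val{\Gamma_1}\,\val{\Gamma_2}, &&
\val{\PMod A} = \val{\NMod A} = \val{A},\\
&\val{\,[\Gamma]\,} = \val{\Gamma}, &&
\val{{!}A} = \val{A} \cap \{\eps\}.
\end{align*}
A sequent $\Gamma \to A$ is {\em true} in the model if
$\val{\Gamma} \subseteq \val{A}$.

\begin{lemma}\label{Lm:sound}
Every sequent derivable in $\CC$ is true in every language model.
\end{lemma}

\begin{proof}
The axioms are true. We check that each rule preserves truth.

For $(\to\BS)$, $(\to\SL)$, $(\to\cdot)$, $(\to\PMod)$, and $(\to\NMod)$ this is
immediate from the definitions. In $(\to{!})$ the value of the antecedent is
contained in $\{\eps\}$, and by the premise also in $\val{A}$, hence in
$\val{{!}A}$.

Each of the other rules passes from a premise $\Delta(\Theta) \to D$ to a
conclusion $\Delta(\Theta') \to D$. Since concatenation is monotone and brackets
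do not affect values, it suffices to show that
$\val{\Theta'} \subseteq \val{\Theta}$.
\begin{itemize}
\item For $(\cdot\to)$, $(\U\to)$, $(\PMod\to)$, and $(\NMod\to)$ the two values
are equal by definition.
\item For $(\PERM_1)$, $(\PERM_2)$, and $(\CONTRb)$ they are equal as well.
Indeed, the language $X = \val{{!}A_1, \dots, {!}A_n}$ is $\varnothing$ or
$\{\eps\}$, so $XX = X$, and $XY = YX$ for every language $Y$.
\item For $({!}\to)$ we have $\val{{!}A} \subseteq \val{A}$.
\item For $(\CUT)$ the inclusion is the truth of the left premise.
\item For $(\BS\to)$ the left premise gives
$\val{\Gamma}\,\val{A \BS C} \subseteq \val{A}\,\val{A \BS C} \subseteq \val{C}$.
The rule $(\SL\to)$ is symmetric. \qed
\end{itemize}
\end{proof}

\section{Undecidability of $\CC$}\label{S:undec}

\begin{theorem}\label{Th:main}
No algorithm decides whether a given sequent is derivable in $\CC$. This holds
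with or without $(\CUT)$, and already for sequents whose only connectives are
$\BS$, $\NMod$, and ${!}$.
\end{theorem}

A {\em normal system} consists of a finite alphabet $\Sigma$, an initial word
$\omega_0 \in \Sigma^*$, and finitely many pairs of words
$(\alpha_1,\beta_1), \dots, (\alpha_m,\beta_m)$, called {\em productions.} It
{\em generates} the least language $L \subseteq \Sigma^*$ that contains
$\omega_0$ and satisfies
\begin{equation}\label{Eq:closure}
\alpha_i\, \theta \in L \quad\Longrightarrow\quad \theta\, \beta_i \in L
\qquad (1 \le i \le m,\ \theta \in \Sigma^*).
\end{equation}

\begin{theorem}[Post~\cite{Post43,Post44}]\label{Th:Post}
Some normal system generates an undecidable language.
\end{theorem}

We abbreviate iterated division by a sequence of formulae $\Pi$, setting
$\Lambda \BS C = C$ and $(\Pi, A) \BS C = A \BS (\Pi \BS C)$. Repeated use of
$(\to\BS)$, and of $(\BS\to)$ with axioms as left premises, gives the rules
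$$
\infer[(\to\BS)^*]{\Gamma \to \Pi \BS C}{\Pi, \Gamma \to C}
\qquad\qquad
\infer[(\BS\to)^*]{\Delta(\Pi, \Pi \BS C) \to D}{\Delta(C) \to D}
$$
By induction on the length of $\Pi$, every language model satisfies
\begin{equation}\label{Eq:div}
\val{\Pi \BS C} = \{ x \in \Sigma^* \mid \val{\Pi}\, x \subseteq \val{C} \}.
\end{equation}

Now fix a normal system, and let $L$ be the language it generates. We regard the
letters of $\Sigma$ as variables, so that words are sequences of formulae. Take
one more variable $s \notin \Sigma$ and define
\begin{align*}
B_i &= \beta_i \BS ((\alpha_i \BS s) \BS s), &
\Phi &= {!}\NMod B_1, \dots, {!}\NMod B_m,\\
Z &= (\omega_0, \Phi) \BS s, &
\Psi &= \Phi, {!}Z.
\end{align*}
The formula $B_i$ performs the $i$-th production. The formula $Z$ recognises the
initial word and at the same time consumes $\Phi$.

\begin{lemma}\label{Lm:main}
For every $\omega \in \Sigma^*$, these conditions are equivalent:
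\begin{enumerate}
\item $\omega \in L$;
\item the sequent $\omega, \Psi \to s$ is derivable in $\CC$ without $(\CUT)$;
\item the sequent $\omega, \Psi \to s$ is derivable in $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
\fbox{$1 \Rightarrow 2$}
We use induction on the generation of $L$. For the initial word:
$$
\infer[({!}\to)]{\omega_0, \Phi, {!}Z \to s}
{\infer[(\BS\to)^*]{\omega_0, \Phi, Z \to s}{s \to s}}
$$
For the step from $\alpha_i\theta$ to $\theta\beta_i$, let $\Psi'$ be $\Psi$
without its $i$-th member, ${!}\NMod B_i$. We extend the derivation given by the
induction hypothesis:
$$
\infer[(\PERM_{1,2})^*]{\theta, \beta_i, \Psi \to s}
{\infer[(\CONTRb)]{\theta, \Psi', \beta_i, {!}\NMod B_i \to s}
{\infer[(\PERM_1)]{\theta, \Psi', \beta_i, {!}\NMod B_i, [\,{!}\NMod B_i\,] \to s}
{\infer[({!}\to)]{\theta, \Psi, \beta_i, [\,{!}\NMod B_i\,] \to s}
{\infer[(\NMod\to)]{\theta, \Psi, \beta_i, [\,\NMod B_i\,] \to s}
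{\infer[(\BS\to)^*]{\theta, \Psi, \beta_i, B_i \to s}
{\infer[(\BS\to)]{\theta, \Psi, (\alpha_i \BS s) \BS s \to s}
{\infer[(\to\BS)^*]{\theta, \Psi \to \alpha_i \BS s}{\alpha_i, \theta, \Psi \to s}
& s \to s}}}}}}}
$$
Here $(\CONTRb)$ is applied with $n = 1$ and $\Gamma = \Lambda$. The last step
is a series of permutations, which are allowed because every member of $\Psi$
begins with~${!}$.

\fbox{$2 \Rightarrow 3$} This is trivial.

\fbox{$3 \Rightarrow 1$}
Take a language model with
$$
\val{s} = L \qquad\text{and}\qquad \val{a} = \{a\} \quad\text{for } a \in \Sigma.
$$
By~\eqref{Eq:div} we have
$\val{\alpha_i \BS s} = \{ \theta \mid \alpha_i\theta \in L \}$.
Thus~\eqref{Eq:closure} says precisely that
$\beta_i \in \val{(\alpha_i \BS s) \BS s}$, that is, by~\eqref{Eq:div}, that
$\eps \in \val{B_i}$. Hence $\val{\Phi} = \{\eps\}$. It follows that
$\val{\omega_0, \Phi} = \{\omega_0\} \subseteq L$, so $\eps \in \val{Z}$, again
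by~\eqref{Eq:div}. Therefore $\val{\Psi} = \{\eps\}$, and Lemma~\ref{Lm:sound}
yields $\{\omega\} = \val{\omega, \Psi} \subseteq \val{s} = L$. \qed
\end{proof}

Applied to the normal system of Theorem~\ref{Th:Post}, Lemma~\ref{Lm:main}
reduces an undecidable language to derivability, with or without $(\CUT)$, of
sequents in $\BS$, $\NMod$, and ${!}$. This proves Theorem~\ref{Th:main}.

\section{Conclusions and Future Work}\label{S:future}

Undecidability of $\CC$ and of its one-division fragment follows from one
derivation scheme and one language model.

The argument also gives the two by-products of the proof in~\cite{KKS}: the
bracket-free calculus with ordinary contraction for ${!}$ is undecidable, both
with and without weakening. These two rules preserve truth, because
$\val{{!}A, {!}A} = \val{{!}A} \subseteq \val{\Lambda}$. It remains to erase
$\NMod$ and the brackets throughout Section~\ref{S:undec}. The step $(\NMod\to)$
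then disappears, $(\CONTRb)$ becomes ordinary contraction, and no value in the
model changes.

More generally, Lemma~\ref{Lm:main} remains valid when $\CC$ is extended by any
rules that preserve truth in language models. Morrill has also proposed other
bracket-sensitive contraction rules (see~\cite{KKSjournal}). We have not treated
them here, and it would be interesting to find equally short encodings for them.

\section*{Appendix. Normal Systems from Generative Grammars}

The proof in~\cite{KKS} starts from the Markov--Post
theorem~\cite{Markov,Post47} in the following form: there are a finite alphabet
$V$, a letter $\sigma \in V$, and finitely many rewriting rules
$\alpha \Rightarrow \beta$, applied as
$\eta\alpha\theta \Rightarrow \eta\beta\theta$, such that the set
$\{ \gamma \in V^* \mid \sigma \Rightarrow^* \gamma \}$ is undecidable.
Theorem~\ref{Th:Post} follows from this by the classical rotation argument.

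Let $\Sigma = V \cup \{\#\}$, where $\#$ is a new letter, and let
$\omega_0 = \sigma\#$. As productions take $(\alpha,\beta)$ for each rule
$\alpha \Rightarrow \beta$, and $(a,a)$ for each $a \in \Sigma$. The latter
perform cyclic shifts. We claim that the generated language $L$ is the set $M$
of all cyclic shifts of the words $\gamma\#$ with
$\sigma \Rightarrow^* \gamma$.

A step $\eta\alpha\theta \Rightarrow \eta\beta\theta$ is simulated by passing
through the words $\eta\alpha\theta\#$, $\alpha\theta\#\eta$,
$\theta\#\eta\beta$, $\eta\beta\theta\#$, so $M \subseteq L$. Conversely, $M$
contains $\omega_0$ and is closed under cyclic shifts. If a word of $M$ begins
with the left-hand side of a rule $\alpha \Rightarrow \beta$, then it has the
form $\alpha\theta\#\eta$ with $\sigma \Rightarrow^* \eta\alpha\theta$, and so
$\theta\#\eta\beta \in M$. Hence $L \subseteq M$.

In particular, for $\gamma \in V^*$ we have $\gamma\# \in L$ if and only if
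$\sigma \Rightarrow^* \gamma$. Thus $L$ is undecidable.

\end{document}
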